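\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Np}{\mathbb{N}_{+}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Prog}{\mathsf{P}}
\newcommand{\Base}{\mathsf{Base}}
\newcommand{\Item}{\mathsf{Item}}
\newcommand{\leaf}{\mathsf{leaf}}
\newcommand{\node}{\mathsf{node}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\iv}[1]{[\![#1]\!]}
\newcommand{\LP}{\mathcal{L}}
\newcommand{\LPlog}{\mathcal{L}^{\log}}

\title{Complete Type Inference for Logarithmic Amortised Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

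\begin{document}
\maketitle

\begin{abstract}
Type-based analyses of self-adjusting data structures search a finite template
of potential functions, using a finite stock of facts about the logarithm. We
show that both restrictions can be removed. For first-order programs that use
their data linearly, it is \emph{decidable} whether a typing exists whose
potentials are arbitrary sums of logarithms. It remains decidable if arbitrary
bounded functions may be added to these sums. In each case the problem reduces
to a finite linear program, whose solutions yield explicit typings. When
constructors and functions have at most two sized arguments, as for splaying,
sums of logarithms are moreover \emph{universal}: they succeed whenever any
size-based potential succeeds that changes by $O(1)$ under doubling of sizes.
In contrast, checking a given inequality between sums of logarithms is
undecidable.
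\end{abstract}

\section{Introduction}

The potential method bounds the cost of a sequence of operations by attaching
credit to the data. Hofmann and Jost~\cite{HJ03} showed that the credit can be
inferred by a type system. One fixes the shape of the potential, leaves its
coefficients open, and solves the linear constraints that the typing rules
produce. The approach was first developed for linear and then for polynomial
bounds~\cite{HAH12}.

Self-adjusting structures such as splay trees~\cite{ST85} call for logarithmic
potentials. Hofmann, Leutgeb, Moser, Obwaller and Zuleger~\cite{HLMOZ} gave the
first type system for them, built from terms
$\log(a_1|t_1|+\dots+a_k|t_k|+b)$. They named fully automatic inference as the
goal, and met two obstacles. There are infinitely many such terms, so a finite
\emph{template} has to be selected. Comparing two potentials is a nonlinear
problem, so the solver has to be supplied with \emph{expert knowledge}, a list
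of inequalities about the logarithm. The tool ATLAS~\cite{LMZ21,LMZ22}
automates the analysis for particular choices of both. To reach skew heaps and
leftist heaps, Walch et al.~\cite{WMSZ26} had to enlarge the templates by
negative terms and by case distinctions. When such an analysis fails, one cannot
tell whether a larger template or a further inequality would have helped.

In this article we settle that question for programs that neither copy nor drop
the data they reorganise. A typing assigns one potential to each constructor and
one amortised cost to each function, both as functions of sizes. We prove the
following.
\begin{itemize}
\item \emph{Inference is decidable without templates.} A computable linear
  program is feasible exactly when there is a typing by sums of logarithms,
  with no bound on their number or their coefficients. A second one does the
  same for sums of logarithms plus arbitrary bounded functions. Neither
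  mentions a logarithm. Both are solved in polynomial time if the arities and
  the lengths of the branches of the program are bounded.
\item \emph{Sums of logarithms are universal for binary trees.} Suppose that
  constructors and functions have at most two sized arguments. Then every typing
  whose functions change by $O(1)$ under doubling, computable or not, can be
  replaced by a sum of logarithms. It can also be replaced by a typing in which
  a node with subtrees of sizes $l$ and $r$ has potential
  \begin{equation}\label{eq:normal}
    \alpha\log l+\beta\log r+\gamma\log(l+r)+\delta\,\frac{l}{l+r}+\varepsilon .
  \end{equation}
\item \emph{No stock of expert knowledge is complete.} The inequalities that the
  weakening rule of~\cite{HLMOZ} has to verify are not recursively enumerable.
  Finding some typing is thus easier than checking a given comparison.
\item \emph{Failure has a proof.} We show in a few lines that the forward variant
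  of pairing heaps~\cite{FSST86,DKKZ18} has no typing in any of these classes.
\end{itemize}
Our completeness is relative to this form of potential argument. It concerns the
existence of an $O(\log n)$ bound, and we do not optimise the constant.

\paragraph*{Outline.}
Section~\ref{s:stage} explains the idea. Sections~\ref{s:language}
and~\ref{s:functions} introduce programs and resource functions.
Section~\ref{s:types} defines typings and states the main theorem, which is
proved in Section~\ref{s:linear}. Section~\ref{s:analysis} applies it to
splaying and to pairing heaps, and Section~\ref{s:weak} treats weakening.
Sections~\ref{s:related} and~\ref{s:conclusion} discuss related work and
conclude.

\section{Setting the Stage}\label{s:stage}

The one fact about logarithms, beyond monotonicity, that is used
in~\cite{HLMOZ} is
\[
  2\log(x+y)-\log x-\log y\ \geqslant\ 2 .
\]
If we are free to rescale the potential, all that matters is that the left-hand
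side has a positive lower bound. This can be recognised by a finite test.

\emph{From sizes to patterns.} Give a huge value $N$ to the variables in a
non-empty set $S$, and the value $1$ to the others. Up to a bounded error, each
logarithm becomes $\log N$ or $0$, according to whether its argument contains a
variable from $S$. The coefficient of $\log N$ must not be negative. In the
example it is $1$ for $S=\{x\}$ and $S=\{y\}$, and $0$ for $S=\{x,y\}$. Next,
spread the variables out so that each dwarfs the following one. Some initial
segment of this ordering must have a positive coefficient, or else the bounded
terms must supply the gain. We will see that, after averaging, a bounded term
remembers only the order of its arguments. This leaves finitely many conditions
on finitely many unknowns.

\emph{From patterns to sizes.} These extreme cases turn out to be sufficient.
Give every variable an independent exponential clock whose rate is its value.
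The first of several clocks to ring is again exponential, and its rate is the
sum of their rates. Hence, with $Y$ the negated logarithm of the ringing time,
$\log(x+y)$ is the expectation of $\max(Y_x,Y_y)$, up to a universal constant.
The left-hand side above is therefore $\E|Y_x-Y_y|$. In general, a combination
of logarithms is an expected sum of the gaps between consecutive clocks, each
multiplied by one of the coefficients just tested. Whatever the rates are, the
expected gaps are bounded away from zero.

\section{Core Language}\label{s:language}

There are two ordered base types. Values of type $\Base$ have no size. Each
value of type $\Item$ carries a positive integer \emph{weight}, which programs
cannot inspect. In addition, a program declares finitely many algebraic data
types, tuples among them. The \emph{size} $|v|$ of a value is the total weight of
the items in it. A variable or argument position is \emph{sized} if its type is
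not $\Base$. A type is \emph{positive} if each of its values contains an item.

For example, the trees of~\cite{HLMOZ} have the constructors $\leaf(\Item)$ and
$\node(T,\Base,T)$. With unit weights, the size is the number of leaves. The
weighted trees of~\cite{ST85} have the constructors $\leaf$ and
$\node(T,\Item,T)$.

\begin{definition}
A \emph{program} is a finite set of well-sorted, possibly mutually recursive
definitions $g(\vec y)=e$ with results of sized type, where
\begin{align*}
 e ::={}& x \mid \kw{error}
   \mid \kw{let}\ x=c(\vec y)\ \kw{in}\ e
   \mid \kw{let}\ x=g(\vec y)\ \kw{in}\ e\\
   \mid{}& \kw{match}\ x\ \kw{with}\ c_1(\vec y_1)\to e_1\,|\cdots|\,c_k(\vec y_k)\to e_k
   \ \mid\ \kw{if}\ x\circ y\ \kw{then}\ e_1\ \kw{else}\ e_2 .
\end{align*}
Here $c$ ranges over constructors and $\circ$ over comparisons of base values.
A \emph{path} of $g$ is a branch of its body that ends in a variable. We require
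programs to be \emph{linear}: on each path, each sized variable is consumed
exactly once, by a $\kw{let}$, by a $\kw{match}$, or as the result. Comparisons
consume nothing.
\end{definition}

Evaluation is eager, and its \emph{cost} is the number of function calls. A
function that would drop part of its input is made linear by returning that part
in a tuple. The \emph{arity} of a program is the largest number of sized
arguments of a constructor or function.

Our running example is splaying, as coded in~\cite{HLMOZ}. It has arity two. A
test for a leaf becomes a match followed by rebuilding the matched value, and
impossible branches end in $\kw{error}$. With nested patterns, the zig-zig path
reads
\begin{align*}
 \kw{splay}(a,\node(\node(bl,b,br),c,cr))={}&
   \kw{match}\ \kw{splay}(a,bl)\ \kw{with}\ \node(al,a',ar)\to\\
   &\quad\node(al,a',\node(ar,b,\node(br,c,cr))).
\end{align*}

\section{Resource Functions}\label{s:functions}

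We write $\Np$ for the positive integers, $\log$ for the binary logarithm,
$x(T)$ for $\sum_{i\in T}x_i$, and $\iv{\cdot}$ for the truth value, $0$ or $1$,
of a condition. For functions of $k$ arguments, $T$ ranges over the non-empty
subsets of $\{1,\dots,k\}$, and $\pi$ over its permutations. Let
\[
  P_\pi(x)=\prod_{j=1}^{k}\frac{x_{\pi(j)}}{x_{\pi(j)}+\dots+x_{\pi(k)}} .
\]
This is the probability that independent exponential clocks with rates
$x_1,\dots,x_k$ ring in the order~$\pi$.

\begin{definition}
A function $f\colon\Np^k\to\R$ is
\begin{itemize}
\item a \emph{sum of logarithms} if it is a finite real linear combination of
  terms $\log(a\cdot x+b)$, with $a\in\N^k$ and $b\in\N$ not both zero;
\item \emph{quasi-logarithmic} if $f(x)-\sum_T\lambda_T\log x(T)$ is bounded for
  some reals $\lambda_T$;
\item \emph{doubling} if there is a constant $B$ with $|f(x)-f(y)|\leqslant B$
  whenever $x_i/2\leqslant y_i\leqslant 2x_i$ for all $i$;
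\item \emph{basic} if it is a rational linear combination of the functions
  $\log x(T)$ and $P_\pi(x)$.
\end{itemize}
A function on $\N^k$ belongs to one of these classes if, for each choice of the
arguments that are zero, its restriction to the remaining arguments does.
\end{definition}

Basic functions and sums of logarithms are quasi-logarithmic, and
quasi-logarithmic functions are doubling. If $f$ is doubling and $x,y$ agree up
to a factor $r$ in each coordinate, then $|f(x)-f(y)|\leqslant B\lceil\log
r\rceil$. In particular $f(x)=O(\log(2+\sum_i x_i))$.

The node potentials $\log(l+r)$ and $\log l+\log r$
of~\cite{ST85,Sch93,HLMOZ} are sums of logarithms. The skew heap potential
$\iv{l<r}$ of~\cite{ST86} and the rounded rank $\lfloor\log(l+r)\rfloor$ are
quasi-logarithmic. Functions such as $\sqrt{\log((l+r)/l)}$ and
$\log\log(2+r/l)$ are doubling but not quasi-logarithmic. For each $k$ the basic
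functions are spanned by finitely many functions. For $k=2$ they have the
form~\eqref{eq:normal}.

\section{Logarithmic Amortised Resource Analysis}\label{s:types}

An \emph{annotation} assigns a function $\phi_c$ to each constructor $c$ and a
function $a_g$ to each defined function $g$. Their arguments are the sizes of the
sized arguments of $c$ and $g$. The \emph{potential} of a value is given by
$\Phi(v)=0$ for base values and
\[
  \Phi(c(\vec v))=\phi_c(|\vec v|)+\sum_i\Phi(v_i).
\]
In a type derivation, a match releases potential, a constructor or a call uses
it, and weakening discards any surplus. We collect these steps along a path into
one inequality, so that no restriction is placed on intermediate annotations.

A \emph{size assignment} for a path gives each sized variable $x$ a natural
number $|x|$, which is positive if the type of $x$ is. It must satisfy
$|x|=\sum_i|y_i|$ for each $\kw{let}\ x=c(\vec y)$, each
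$\kw{let}\ x=h(\vec y)$, and each match of $x$ against $c(\vec y)$ on the path.

\begin{definition}\label{d:typing}
An annotation is a \emph{typing} if all $\phi_c$ are non-negative and, for every
definition $g(\vec z)=e$, every path of $g$ and every size assignment,
\begin{equation}\label{eq:path}
  a_g(|\vec z|)+\sum_{\text{matched }c(\vec y)}\phi_c(|\vec y|)
  \ \geqslant\ 1+\sum_{\text{built }c(\vec y)}\phi_c(|\vec y|)
  +\sum_{\text{calls }h(\vec y)}a_h(|\vec y|).
\end{equation}
A typing belongs to a class of Section~\ref{s:functions} if all its functions do.
\end{definition}

Linearity makes the size of every result known, so the cost-free signatures
of~\cite{HLMOZ} are not needed. Unlike that system, we use one potential per
constructor and one signature per function. Finitely many variants can be had by
duplicating declarations.

\begin{theorem}[Soundness]\label{t:sound}
Given a typing, suppose that $g(\vec v)$ evaluates to $v$ at cost $\ell$. Then
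$|v|=\sum_i|v_i|$ and
$\sum_i\Phi(v_i)+a_g(|\vec v|)\geqslant\ell+\Phi(v)$.
\end{theorem}
\begin{proof}
We use induction on $\ell$. The evaluation follows a path of $g$. By the
induction hypothesis for its calls, the actual sizes form a size assignment.
Consider the variables that are bound and not yet consumed. Their total size
stays constant. Their total potential falls by $\phi_c$ at a match and rises by
$\phi_c$ at a construction. At a call of $h$ with cost $\ell'$ it rises by at
most $a_h-\ell'$. At the end only the result is left. Since $\ell$ is one more
than the sum of the $\ell'$, the claim follows from~\eqref{eq:path}.
\end{proof}

With a doubling typing, $m$ terminating operations on data of total size at most
$n$ therefore cost at most the initial potential plus $O(m\log(n+2))$.

Definition~\ref{d:typing} covers all weights, whereas~\cite{HLMOZ} uses unit
weights. For programs like $\kw{splay}$ this makes no difference.

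\begin{proposition}\label{p:unit}
Suppose that each path has at most one call, and that no path with a call has a
variable of type $\Item$. Consider an annotation with all $\phi_c\geqslant0$ that
satisfies~\eqref{eq:path} on the paths with a call. If it is a sum of logarithms,
quasi-logarithmic or doubling, then the program has a typing in the same class.
In particular, a typing for unit weights suffices.
\end{proposition}
\begin{proof}
Add $\kappa\log(2+s)$ to every $a_g$, where $s$ is the sum of its arguments. The
arguments of a call have total size at most that of the parameters, so the paths
with a call still satisfy~\eqref{eq:path}. On the other paths all original terms
are $O(\log(2+s))$, so \eqref{eq:path} holds once $\kappa$ is large. Finally,
fixing the weights of items does not restrict the size assignments of a path
that has no $\Item$ variable.
\end{proof}

We can now state the main result.

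\begin{theorem}[Completeness and Decidability]\label{t:main}
From a program $\Prog$ one can compute finite systems $\LP$ and $\LPlog$ of
rational linear inequalities with the following properties.
\begin{enumerate}
\item $\Prog$ has a quasi-logarithmic typing if and only if it has a basic
  typing, if and only if $\LP$ is feasible.
\item $\Prog$ has a typing by sums of logarithms if and only if $\LPlog$ is
  feasible.
\item If $\Prog$ has arity at most two, then all these conditions are
  equivalent to each other and to the existence of a doubling typing.
\end{enumerate}
A basic typing is computable from a rational solution of $\LP$, and a typing by
sums of logarithms from one of $\LPlog$. For fixed arity, feasibility is in
\textup{coNP}. If the length of the paths is bounded as well, it is decidable in
polynomial time.
\end{theorem}

The first step of the proof removes the equations between sizes.

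\begin{definition}
A \emph{size system} consists of finitely many function symbols and finitely many
\emph{constraints}. A constraint $C$ has a finite set $U$ of \emph{atoms}, a bound
$b_C\in\{0,1\}$, and a left-hand side
\[
  G_C(x)=\sum_t c_t\,f_t\bigl(x(A_{t,1}),\dots,x(A_{t,k_t})\bigr).
\]
Here $c_t$ is an integer, $f_t$ is a symbol of arity $k_t$, and
$A_{t,1},\dots,A_{t,k_t}$ are non-empty, pairwise disjoint subsets of $U$. A
\emph{solution} interprets each symbol of arity $k$ as a function $\Np^k\to\R$,
such that $G_C(x)\geqslant b_C$ for all $C$ and all $x\in\Np^U$.
\end{definition}

\begin{lemma}\label{l:system}
From $\Prog$ one can compute a size system whose solutions correspond to the
typings of $\Prog$, class by class. Its symbols have at most the arity of $\Prog$.
\end{lemma}
\begin{proof}
View a path as an acyclic network. Its inner vertices are the $\kw{let}$ and
$\kw{match}$ statements. Each sized variable is an arc from the place where it is
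bound to the place where it is consumed. Size assignments are then the integral
flows from the parameters to the result that are positive on the variables of
positive type. Call a directed walk from a parameter to the result a
\emph{route}. By flow decomposition, the size assignments are exactly those given
by
\[
  |y|=x(\{u\in U: u\text{ contains }y\}),
\]
where $U$ is a set of routes that meets every variable of positive type and
$x\in\Np^U$.

Take a symbol for each $\phi_c$ or $a_g$ and each choice of the arguments that
are zero. For each path and each such $U$, inequality~\eqref{eq:path} becomes a
constraint with bound $1$. The argument sets of a term are disjoint, because a
route uses one parameter, and at most one incoming and one outgoing arc of each
vertex. Add the constraints $\phi_c\geqslant0$, with one atom for each non-zero
argument.
\end{proof}

\section{Linearisation without Expert Knowledge}\label{s:linear}

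Fix a size system. The unknowns of $\LP$ are $\lambda_{f,T}$ and $\eta_{f,\pi}$,
for each symbol $f$ and all $T$ and $\pi$ of its arity. A symbol of arity zero has
just one unknown $\eta_f$. For a constraint $C$ put
$A_t(T)=\bigcup_{i\in T}A_{t,i}$, and for $S\subseteq U$ define
\[
  \Lambda_C(S)=\sum_t c_t\sum_T\lambda_{f_t,T}\,\iv{S\cap A_t(T)\neq\varnothing}.
\]
An \emph{ordering} $\sigma=(u_1,\dots,u_m)$ of $U$ has the \emph{prefixes}
$\sigma_j=\{u_1,\dots,u_j\}$. Let $\pi_t(\sigma)$ be the order in which $\sigma$
first meets the sets $A_{t,1},\dots,A_{t,k_t}$, and define
\[
  H_C(\sigma)=\sum_t c_t\,\eta_{f_t,\pi_t(\sigma)} .
\]

\begin{definition}
The system $\LP$ consists of the following inequalities, for all $C$, $S$ and
$\sigma$:
\begin{align}
  \Lambda_C(S)&\geqslant0, \tag{Z1}\label{Z1}\\
  \textstyle\sum_{j=1}^m\Lambda_C(\sigma_j)+H_C(\sigma)&\geqslant b_C. \tag{Z2}\label{Z2}
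\end{align}
The system $\LPlog$ has further unknowns $\mu_{f,T,i}$ for $i\in T$. For the
symbols of positive arity it also requires
\begin{equation}
  \eta_{f,\pi}=\sum_T\sum_{i\in T}\mu_{f,T,i}\,
  \iv{i\text{ is the first element of }T\text{ in }\pi}. \tag{Z3}\label{Z3}
\end{equation}
\end{definition}

For arity at most two, \eqref{Z3} does not restrict $\eta$. We will twice use the
following observation.
\begin{quote}
($\ast$)\ Suppose that $\lambda$ satisfies~\eqref{Z1}, and that
$H_C(\sigma)\geqslant b_C$ whenever $\Lambda_C$ vanishes on all prefixes of
$\sigma$. Then $(r\lambda,\eta)$ solves $\LP$ for all large $r$.
\end{quote}

\subsection{From Patterns to Sizes}

\begin{lemma}\label{l:clocks}
Let $(\lambda,\eta)$ solve $\LP$, and let $K\geqslant1$ bound the number of atoms
of every constraint. Then the size system is solved by
\begin{equation}\label{eq:solution}
  f(x)=K\sum_T\lambda_{f,T}\bigl(\log x(T)+2K\bigr)+\sum_\pi\eta_{f,\pi}P_\pi(x).
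\end{equation}
\end{lemma}
\begin{proof}
Fix $C$ and $x\in\Np^U$, and let $m=|U|$. For $m=0$ the claim is~\eqref{Z2}.
Otherwise let $\tau_u$, $u\in U$, be independent exponential random variables
with rates $x_u$. With $\gamma$ denoting Euler's constant, set
\[
  Y_u=-\log\tau_u-\gamma\log e+2K,\qquad Y(A)=\max_{u\in A}Y_u .
\]
Since $\min_{u\in A}\tau_u$ is exponential with rate $x(A)$, we have
$\E\,Y(A)=\log x(A)+2K$. Let $\sigma=(u_1,\dots,u_m)$ list the atoms by increasing
$\tau_u$. Minima over disjoint sets are independent, so $\pi_t(\sigma)=\pi$ holds
with probability $P_\pi(x(A_{t,1}),\dots,x(A_{t,k_t}))$.

Define the gaps $d_j=Y_{u_j}-Y_{u_{j+1}}$ for $j<m$, and $d_m=Y_{u_m}$. Then
$Y(A)=\sum_j d_j\iv{\sigma_j\cap A\neq\varnothing}$. Substituting
\eqref{eq:solution} into $G_C$ gives
\begin{equation}\label{eq:expect}
  G_C(x)=\E\Bigl[K\sum_{j=1}^m d_j\,\Lambda_C(\sigma_j)+H_C(\sigma)\Bigr].
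\end{equation}

We claim that $\E[d_j\mid\sigma]\geqslant1/K$ for all $j$. Condition on $\sigma$
and put $R_i=x_{u_i}+\dots+x_{u_m}$, so that
$R_1\geqslant\dots\geqslant R_m\geqslant1$. By memorylessness,
$\tau_{u_j}=\sum_{i\leqslant j}E_i/R_i$, where the $E_i$ are independent
exponential variables of rate $1$. The sum $\Gamma_j=E_1+\dots+E_j$ has a gamma
distribution, and $\E\ln\Gamma_j=\sum_{i<j}1/i-\gamma$. For $j<m$ we have
\[
  \frac{\tau_{u_{j+1}}}{\tau_{u_j}}
  =1+\frac{E_{j+1}/R_{j+1}}{\sum_{i\leqslant j}E_i/R_i}
  \geqslant\frac{\Gamma_{j+1}}{\Gamma_j},
\]
and hence $\E[d_j\mid\sigma]\geqslant(\log e)/j\geqslant1/K$. Moreover
$\tau_{u_m}\leqslant\Gamma_m$, so
$\E[d_m\mid\sigma]\geqslant2K-\log e\sum_{i<m}1/i\geqslant1$. This proves the
claim.

By the claim and~\eqref{Z1}, the conditional expectation in~\eqref{eq:expect} is
at least the left-hand side of~\eqref{Z2}, for every $\sigma$. Thus
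$G_C(x)\geqslant b_C$.
\end{proof}

The functions~\eqref{eq:solution} are basic if $\lambda$ and $\eta$ are rational,
because $\sum_\pi P_\pi=1$.

\begin{lemma}\label{l:logs}
If the system $\LPlog$ of a program is feasible, then the program has a typing by
sums of logarithms with rational coefficients.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:clocks} to a rational solution. Clock $i$ is the first in $T$
with probability $q=x_i/x(T)$. By~\eqref{Z3}, the last sum
in~\eqref{eq:solution} therefore equals $\sum_{T,i}\mu_{f,T,i}\,x_i/x(T)$. For a
power of two $N$,
\[
  N\ln2\cdot\bigl(\log(Nx(T)+x_i)-\log x(T)-\log N\bigr)=N\ln(1+q/N)
\]
differs from $q$ by at most $1/(2N)$. The bracket is bounded, so replacing
$\ln2$ by a close rational adds an arbitrarily small uniform error. Constants are
multiples of $\log2$. Hence every function of the typing lies within any desired
$\epsilon>0$ of a rational sum of logarithms.

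Replace each function by its approximation, and add $\epsilon$ to each $\phi_c$
to keep it non-negative. Each term of~\eqref{eq:path} changes by at most
$2\epsilon$. For small rational $\epsilon$, all instances of~\eqref{eq:path} thus
hold with $1/2$ in place of $1$. Now multiply all functions by two.
\end{proof}

\subsection{From Sizes to Patterns}

The bounded part of a potential may be arbitrarily irregular. To average it, we
fix a \emph{Banach limit} $\M$. This is a linear, monotone and shift-invariant
functional on bounded real sequences that agrees with the limit on convergent
ones. In particular it ignores finitely many entries. We write $\M_x$ for its
application to the variable $x\in\Np$. For an ordering $\sigma=(u_1,\dots,u_m)$
we put
\[
  \M_\sigma=\M_{x_{u_m}}\cdots\,\M_{x_{u_1}},
\]
so that $x_{u_1}$ is sent to infinity first. The value $\M_\sigma F$ is defined
if, at each stage, the current function is bounded in the current variable for
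fixed values of the later ones. On such functions $\M_\sigma$ is linear and
monotone. Banach limits occur only in the proofs, and not in the algorithm.

For $S\subseteq U$, let $N^S$ be the vector with entries $N$ on $S$ and $1$
elsewhere.

\begin{lemma}\label{l:quasi}
If the size system has a quasi-logarithmic solution, then $\LP$ is feasible. If
it has a solution by sums of logarithms, then $\LPlog$ is feasible.
\end{lemma}
\begin{proof}
Write $f(x)=\sum_T\lambda_{f,T}\log x(T)+\beta_f(x)$ with $\beta_f$ bounded, and
set $\eta_{f,\pi}=\M_\pi\beta_f$. We have
$G_C(N^S)=\Lambda_C(S)\log N+O(1)$ as $N\to\infty$, which gives~\eqref{Z1}.

Suppose that $\Lambda_C$ vanishes on all prefixes of $\sigma$. Write $u(A)$ for
the first atom of $A$ in $\sigma$. Then
\[
  \sum_t c_t\sum_T\lambda_{f_t,T}\log x_{u(A_t(T))}
  =\sum_{j=1}^m\bigl(\Lambda_C(\sigma_j)-\Lambda_C(\sigma_{j-1})\bigr)\log x_{u_j}=0 .
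\]
Subtracting this from $G_C$ yields
\[
  G_C(x)=\sum_t c_t\sum_T\lambda_{f_t,T}\log\frac{x(A_t(T))}{x_{u(A_t(T))}}
  +\sum_t c_t\,\beta_{f_t}\bigl(x(A_{t,1}),\dots,x(A_{t,k_t})\bigr).
\]
Apply $\M_\sigma$. A term $\log(x(A)/x_{u(A)})$ does not depend on the atoms
before $u(A)$, and it tends to $0$ as $x_{u(A)}\to\infty$. So it contributes
nothing. In a term $\beta_{f_t}$, averaging over the first atom of $A_{t,i}$ is
the same as averaging over the $i$-th argument, by shift invariance. The result no
longer depends on the other atoms of $A_{t,i}$. So this term contributes
$c_t\eta_{f_t,\pi_t(\sigma)}$. Therefore
$H_C(\sigma)=\M_\sigma G_C\geqslant b_C$, and ($\ast$) applies.

If $f$ is a sum of logarithms, then we can take $\beta_f$ to be a linear
combination of a constant and of terms $\log(a\cdot x+b)-\log x(T)$, where $T$ is
the support of $a$. The functional $\M_\pi$ maps such a term to $\log a_i$, with
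$i$ the first element of $T$ in $\pi$. A constant can be absorbed into
$\mu_{f,\{1\},1}$. Hence $\eta$ has the form~\eqref{Z3}, and ($\ast$) leaves
$\eta$ unchanged.
\end{proof}

\subsection{Doubling Potentials}

A doubling function need not be close to any combination of logarithms, and its
non-logarithmic part cannot be averaged directly. We use duality to show that the
relevant combinations of such parts are bounded after all.

\begin{lemma}\label{l:doubling}
If all symbols have arity at most two and the size system has a doubling
solution, then $\LP$ is feasible.
\end{lemma}
\begin{proof}
Constants hidden in $O(1)$ depend only on the system and its solution. We first
note that every doubling function $p$ of one variable satisfies
\begin{equation}\label{eq:shift}
  \M_x\bigl[p(x+h)-p(x)\bigr]=0\qquad(h\in\N).
\end{equation}
Indeed, by shift invariance the left-hand side is $h$ times its value for $h=1$.
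It is also bounded independently of $h$, since $|p(x+h)-p(x)|\leqslant B$ for
$x\geqslant h$.

Let $V$ be the cone of all $\lambda$ that satisfy~\eqref{Z1}. Call $(C,S)$
\emph{flat} if the linear form $\Lambda_C(S)$ vanishes on $V$. Call $(C,\sigma)$
\emph{critical} if $(C,\sigma_j)$ is flat for all $j$. A sum of finitely many
elements of $V$ makes all non-flat forms positive at once. By ($\ast$) it suffices
to find $\eta$ with
\begin{equation}\label{eq:critical}
  H_C(\sigma)\geqslant b_C\qquad\text{for all critical }(C,\sigma).
\end{equation}

\smallskip\noindent\emph{Step 1. If $(C,S)$ is flat, then $G_C(N^S)\leqslant O(1)$
for all $N$.}
For each $N$ and $f$, put $v_T=f(N^T)-f(1,\dots,1)$ and choose $\lambda(N)$ with
\[
  \sum_{T'}\lambda_{f,T'}(N)\,\iv{T\cap T'\neq\varnothing}=v_T\qquad\text{for all }T .
\]
For arity one take $\lambda_{\{1\}}=v_{\{1\}}$. For arity two take
$\lambda_{\{1\}}=v_{\{1,2\}}-v_{\{2\}}$,
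$\lambda_{\{2\}}=v_{\{1,2\}}-v_{\{1\}}$ and
$\lambda_{\{1,2\}}=v_{\{1\}}+v_{\{2\}}-v_{\{1,2\}}$.
In $G_{C'}(N^{S'})$, each argument is within a constant factor of $N$ or of $1$.
So at $\lambda(N)$ we have
$\Lambda_{C'}(S')=G_{C'}(N^{S'})+O(1)\geqslant-O(1)$ for all $C'$ and $S'$. If
$(C,S)$ is flat, then by Farkas' lemma~\cite{Schrijver} the form $-\Lambda_C(S)$
is a non-negative combination of the forms $\Lambda_{C'}(S')$. Hence
$\Lambda_C(S)\leqslant O(1)$ at $\lambda(N)$, and the step follows.

\smallskip\noindent\emph{Step 2. Splitting the terms.}
For a binary symbol $f$ and the order $\pi=(1,2)$, define
\[
  p_{f,\pi}(y)=f(y,1),\qquad q_{f,\pi}(y)=\M_x\bigl[f(x,y)-f(x,1)\bigr].
\]
The sequence in brackets is bounded for fixed $y$, and both functions are
doubling. For $\pi=(2,1)$, exchange the roles of the arguments. For unary $f$, put
$p_{f,\pi}=f$ and $q_{f,\pi}=0$. Define a candidate $\eta(y)$ by
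$\eta_{f,\pi}(y)=p_{f,\pi}(y)+q_{f,\pi}(y)$, and by $\eta_f(y)=f$ for arity zero.

Fix $(C,\sigma)$, and write $p_t,q_t$ for the functions that belong to $f_t$ and
$\pi_t(\sigma)$. Let $\rho_j(y)$ be the sum of
\begin{itemize}
\item $c_t\,p_t(y)$ over the terms whose earlier (or only) argument set is first
  met at $u_j$, and
\item $c_t\,q_t(y)$ over the terms whose later argument set is first met at $u_j$.
\end{itemize}
Let $\rho_0$ be the sum of the terms of arity zero. At $\eta(y)$ we then have
\begin{equation}\label{eq:rho}
  H_C(\sigma)=\rho_0+\sum_{j=1}^m\rho_j(y).
\end{equation}

\smallskip\noindent\emph{Step 3. If $(C,\sigma)$ is critical, then each $\rho_j$
is bounded from below.}
For $N\geqslant y$, let $x^{N,y}$ assign $N$ to $u_1,\dots,u_{j-1}$, assign $y$ to
$u_j$, and assign $1$ to the other atoms. We have $G_C(x^{N,y})\geqslant0$. By
Step~1, or trivially if $j=1$, we have $G_C(x^{N,1})\leqslant O(1)$. Thus
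\[
  G_C(x^{N,y})-G_C(x^{N,1})\geqslant-O(1).
\]
Each argument $x(A)$ is within a constant factor of the value of the first atom of
$A$. A term with no argument set first met at $u_j$ therefore contributes $O(1)$
to the difference. A term whose earlier set is first met there contributes
$c_tp_t(y)+O(1)$. A term whose later set is first met there contributes
$c_t(f_t(N,y)-f_t(N,1))+O(1)$, or the same with the arguments exchanged. Applying
$\M_N$ gives $\rho_j(y)\geqslant-O(1)$.

\smallskip\noindent\emph{Step 4. If all $\rho_j$ are bounded, then
$\rho_0+\sum_j\M\rho_j\geqslant b_C$.}
Write
\[
  G_C(x)=\rho_0+\sum_j\rho_j(x_{u_j})+\sum_t c_te_t(x),
\]
where the last sum is over the terms of positive arity. Consider a binary term,
say $f(x(A),x(A'))$ with $A$ met first, and let $u,u'$ be the first atoms of
$A,A'$. Then
\[
  e_t(x)=\bigl[f(x(A),x(A'))-f(x(A),1)\bigr]+\bigl[p_t(x(A))-p_t(x_u)\bigr]-q_t(x_{u'}).
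\]
This does not depend on the atoms before $u$. By shift invariance
and~\eqref{eq:shift}, $\M_{x_u}$ maps it to $q_t(x(A'))-q_t(x_{u'})$, which
$\M_{x_{u'}}$ maps to $0$ by~\eqref{eq:shift} again. For a unary term only the
second bracket is present. So $\M_\sigma e_t=0$ for all $t$. Applying $\M_\sigma$
to $G_C\geqslant b_C$ proves the step.

\smallskip\noindent\emph{Step 5. Duality.}
Suppose that \eqref{eq:critical} has no solution. By Farkas' lemma there are
weights $w_{C,\sigma}\geqslant0$ on the critical pairs such that
$\sum w_{C,\sigma}H_C(\sigma)$ is the zero form and
$\sum w_{C,\sigma}b_C>0$. Evaluating at $\eta(y)$ and using~\eqref{eq:rho} gives
\[
  \sum_{C,\sigma}w_{C,\sigma}\Bigl(\rho^{C,\sigma}_0+\sum_j\rho^{C,\sigma}_j(y)\Bigr)=0
  \qquad\text{for all }y .
\]
By Step~3 every summand is bounded from below. So every $\rho_j^{C,\sigma}$ with
$w_{C,\sigma}>0$ is bounded. Apply $\M_y$ and Step~4 to obtain
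$0\geqslant\sum w_{C,\sigma}b_C$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

Take $\LP$ and $\LPlog$ for the size system of Lemma~\ref{l:system}. A feasible
rational system has a rational solution. Part~1 follows from
Lemmas~\ref{l:clocks} and~\ref{l:quasi}, and part~2 from Lemmas~\ref{l:logs}
and~\ref{l:quasi}. Part~3 follows from Lemma~\ref{l:doubling}, since \eqref{Z3}
is no restriction for arity at most two. The constructions in
Lemmas~\ref{l:clocks} and~\ref{l:logs} are effective.

For fixed arity there are polynomially many unknowns, say $d$. Call a sequence of
routes \emph{reduced} if each of them contains a variable that no earlier one
contains. Reduce an ordering $\sigma$ by deleting the routes that violate this
condition. The same variables are met, in the same order. So the symbols,
$H_C(\sigma)$ and the set of forms $\Lambda_C(\sigma_j)$ do not change, and only
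repeated summands of~\eqref{Z2} disappear. Every set $S$ is a prefix of some
ordering. Hence the inequalities for reduced orderings and their prefixes imply
all others, and each of them has a description of polynomial size. An infeasible
system in $d$ unknowns has an infeasible subsystem of at most $d+1$
inequalities~\cite{Schrijver}. This gives membership in coNP.

Finally, the number of paths is at most the size of the program. If their length
is bounded too, each path contributes a bounded number of inequalities, and linear
programming runs in polynomial time. \qed

\section{Analysis}\label{s:analysis}

We now run the procedure on two examples. Both use the trees of~\cite{HLMOZ},
where all sizes are positive. For a given $S$, we write $h(\dots)$ for the truth
value of ``$S$ contains one of the listed atoms''.

\subsection{Splay Trees}

By Proposition~\ref{p:unit}, only the paths with a call matter. Up to symmetry
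these are zig-zig and zig-zag. The two terms that come from a failed test for a
leaf cancel, so we omit them. Put $\lambda_{\node,\{1,2\}}=1$ and
$\lambda_{\kw{splay},\{1\}}=3$, and set all other unknowns to zero.

The zig-zig path has the atoms $al,ar,br,cr$, with $|bl|=|al|+|ar|$. For non-empty
$S$,
\[
  \Lambda(S)=3+h(al,ar,br)-2h(al,ar)-h(ar,br,cr)-h(br,cr).
\]
The zig-zag path splays $br$ and returns
$\node(\node(bl,b,al),a',\node(ar,c,cr))$. Here
\[
  \Lambda(S)=3+h(bl,al,ar)-2h(al,ar)-h(bl,al)-h(ar,cr).
\]
In both cases $\Lambda(S)\geqslant0$: if $h(al,ar)=1$, the first three terms sum
to $2$, and otherwise to at least $3$. In both cases $\Lambda(S)\geqslant1$ for
every singleton $S$. The first prefix of an ordering is a singleton, so
\eqref{Z1} and~\eqref{Z2} hold. Lemma~\ref{l:clocks} returns the potential of
Sleator and Tarjan, up to scaling and an additive constant. Thus splaying has
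logarithmic amortised cost.

\subsection{Forward Pairing Heaps}

In the forward variant of pairing heaps~\cite{FSST86}, deleting the minimum links
the children of the root in pairs, and links each pair to an accumulator in the
same pass. The argument borrowed from splay trees is known not to carry over.
Dorfman et al.~\cite{DKKZ18} proved the bound $O(\log n\cdot4^{\sqrt{\log n}})$
by a different analysis.

Use the child--sibling representation, and let the accumulator have key $k$ and
list of children $L$. The pass is a linear function of arity two. Its path for
$k<a<b$ is
\[
  \kw{fwd}(k,L,\node(A,a,\node(B,b,R)))
  =\kw{fwd}(k,\node(\node(B,b,A),a,L),R).
\]

\begin{corollary}
No program that contains this path and these declarations has a doubling typing.
\end{corollary}
\begin{proof}
All symbols in the constraint of this path have arity two. By
Lemma~\ref{l:doubling}, it suffices to show that its inequalities are infeasible.
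Put $r=\lambda_{\node,\{2\}}+\lambda_{\node,\{1,2\}}$. The two terms of
$\kw{fwd}$ cancel in all the following computations.

We have $\Lambda(\{L\})=-r$ and $\Lambda(\{R\})=2r$, so \eqref{Z1} forces $r=0$.
On the four prefixes of $\sigma=(L,R,A,B)$, the form $\Lambda$ takes the values
$-r$, $r$, $0$ and $0$. The path matches two nodes and builds two, and in all four
$\sigma$ meets the right subtree first. Hence $H(\sigma)=0$, and \eqref{Z2} reads
$0\geqslant1$.
\end{proof}

So no enlargement of the templates within the doubling functions can type this
program. The corollary limits the method of proof. It gives no lower bound on the
cost of the heap.

\section{Exact Weakening}\label{s:weak}

Theorem~\ref{t:main} never compares two given potentials. It uses the freedom to
rescale and to change bounded terms. The weakening rule of~\cite{HLMOZ} has no
such freedom, and its side condition cannot be decided.

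\begin{theorem}
Consider inequalities $F(x)\geqslant F'(x)$ between sums of logarithms with
non-negative rational coefficients. The set of those that hold for all positive
integers $x_1,\dots,x_k$ is not recursively enumerable.
\end{theorem}
\begin{proof}
By Matiyasevich's theorem~\cite{Mat93}, the integer polynomials $D$ with no root
in the positive integers are not recursively enumerable. Such a root is absent
exactly if $p=D^2-1$ is non-negative on the positive integers. Let $d\geqslant1$
bound the degree of $p$. Pad each monomial to $d$ factors with ones, and use
\[
  d!\,z_1\cdots z_d=\sum_{I\subseteq\{1,\dots,d\}}(-1)^{d-|I|}\Bigl(\sum_{i\in I}z_i\Bigr)^d .
\]
This gives $p=\sum_jc_j\ell_j^{\,d}$, with rational $c_j$ and affine forms
$\ell_j$ that have natural coefficients. For $z>0$ and $h\geqslant0$ define
\[
  B_d(z,h)=\sum_{i=0}^d(-1)^{i+1}\binom di\ln(z+ih)
  =(d-1)!\,h^d\int_{[0,1]^d}\frac{d\theta}{(z+h(\theta_1+\dots+\theta_d))^d}.
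\]
Bounding the integrand and using Bernoulli's inequality, we get
\[
  (d-1)!\,(h/z)^d\,(1-d^2h/z)\ \leqslant\ B_d(z,h)\ \leqslant\ (d-1)!\,(h/z)^d .
\]
Let $w$ be a new variable. Put $c=\sum_j|c_j|$, $\ell=1+\sum_j\ell_j$ and
$z=w+(d+1)\ell$, and define
\[
  G(x,w)=\sum_jc_jB_d(z,\ell_j)+2^{d+1}dc\,B_{d+1}(z,\ell).
\]
The first sum is at least $(d-1)!\,p(x)/z^d-d\cdot d!\,c\,(\ell/z)^{d+1}$. Since
$z\geqslant(d+1)\ell$, the integral formula gives
$B_{d+1}(z,\ell)\geqslant d!\,(\ell/2z)^{d+1}$. Hence
$G\geqslant(d-1)!\,p(x)/z^d$. On the other hand, $z^dG\to(d-1)!\,p(x)$ as
$w\to\infty$. So $G\geqslant0$ holds on the positive integers if and only if
$p\geqslant0$ does. Finally, $G/\ln2$ is a rational sum of logarithms. Let $F$
collect its positive terms and $F'$ its negated negative terms.
\end{proof}

Trees of every positive size exist. Hence no sound, effectively presented
collection of facts about the logarithm derives all valid instances of the
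weakening rule.

\section{Related Work}\label{s:related}

Our potentials and our running example come from Hofmann et al.~\cite{HLMOZ}, who
build on Schoenmakers' analysis of splaying~\cite{Sch93}. Their system and its
successors~\cite{LMZ21,LMZ22,WMSZ26} are proved sound and are evaluated on
benchmarks. We know of no completeness or decidability theorem for them that goes
beyond a fixed template and fixed expert knowledge. They also offer features that
we do not treat: sharing, randomisation, guards that compare sizes, and small
constants. For polynomial potentials, Pham and Hoffmann~\cite{PH21} identify
fragments in which a typing always exists.

Decidable classes with precise polynomial bounds are known for size-change
systems~\cite{CDZ14} and for loop programs~\cite{BH19}. These results characterise
the true cost of an abstract program. Ours characterises the existence of a
potential argument. Closer in this respect is the work of Chalermsook et
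al.~\cite{CGKMS15}, who give combinatorial conditions under which the potential
of Sleator and Tarjan proves the access lemma for a search tree heuristic. There
the potential is fixed, whereas we quantify over it.

Several of our tools are classical. Random priorities that depend on weights
underlie the weighted treaps of Seidel and Aragon~\cite{SA96}, and $P_\pi$ is the
Plackett--Luce distribution~\cite{Pla75}. The set functions
$A\mapsto\iv{S\cap A\neq\varnothing}$ are the step functions used to test
information inequalities in database theory~\cite{AKNS20,Han24}. To our knowledge,
what is new is that these tests, together with one constant per ordering,
characterise the existence of a potential.

\section{Conclusion}\label{s:conclusion}

For linear programs, the search for a logarithmic potential is a finite problem.
One linear program either yields a typing or certifies that none exists, however
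large the template. For arity two, the potential~\eqref{eq:normal} is as powerful
as every doubling function of the sizes of the two subtrees.

Three questions remain open here. The procedure does not return the best leading
constant, and we do not know whether that constant is computable. Step~3 of
Lemma~\ref{l:doubling} uses that a term has at most one argument above the current
one, and we do not know whether the lemma holds for larger arities. Finally, we
have not extended the results to programs that copy data or branch on sizes.

\begin{thebibliography}{99}
\small
\bibitem{AKNS20} M.~Abo Khamis, P.~G.~Kolaitis, H.~Q.~Ngo and D.~Suciu.
Bag query containment and information theory. In \emph{PODS}, 2020.
arXiv:1906.09727.

\bibitem{BH19} A.~M.~Ben-Amram and G.~W.~Hamilton.
Tight worst-case bounds for polynomial loop programs. In \emph{FoSSaCS}, 2019.

\bibitem{CGKMS15} P.~Chalermsook, M.~Goswami, L.~Kozma, K.~Mehlhorn and
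T.~Saranurak. Self-adjusting binary search trees: What makes them tick?
In \emph{ESA}, 2015. arXiv:1503.03105.

\bibitem{CDZ14} T.~Colcombet, L.~Daviaud and F.~Zuleger.
Size-change abstraction and max-plus automata. In \emph{MFCS}, 2014.

\bibitem{DKKZ18} D.~Dorfman, H.~Kaplan, L.~Kozma and U.~Zwick.
Pairing heaps: the forward variant. In \emph{MFCS}, 2018. arXiv:1709.01152.

\bibitem{FSST86} M.~L.~Fredman, R.~Sedgewick, D.~D.~Sleator and R.~E.~Tarjan.
The pairing heap: A new form of self-adjusting heap.
\emph{Algorithmica} 1:111--129, 1986.

\bibitem{Han24} M.~Hannula. Information inequality problem over set functions.
In \emph{ICDT}, 2024. arXiv:2309.11818.

\bibitem{HAH12} J.~Hoffmann, K.~Aehlig and M.~Hofmann.
Multivariate amortized resource analysis. \emph{ACM TOPLAS} 34(3), 2012.

\bibitem{HJ03} M.~Hofmann and S.~Jost. Static prediction of heap space usage for
first-order functional programs. In \emph{POPL}, 2003.

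\bibitem{HLMOZ} M.~Hofmann, L.~Leutgeb, G.~Moser, D.~Obwaller and F.~Zuleger.
Type-based analysis of logarithmic amortised complexity.
\emph{Math.\ Struct.\ Comput.\ Sci.} 32(6):794--826, 2022. arXiv:2101.12029.

\bibitem{LMZ21} L.~Leutgeb, G.~Moser and F.~Zuleger. ATLAS: Automated amortised
complexity analysis of self-adjusting data structures. In \emph{CAV}, 2021.

\bibitem{LMZ22} L.~Leutgeb, G.~Moser and F.~Zuleger. Automated expected amortised
cost analysis of probabilistic data structures. In \emph{CAV}, 2022.
arXiv:2206.03537.

\bibitem{Mat93} Y.~Matiyasevich. \emph{Hilbert's Tenth Problem}. MIT Press, 1993.

\bibitem{PH21} L.~Pham and J.~Hoffmann. Typable fragments of polynomial automatic
amortized resource analysis. In \emph{CSL}, 2021.

\bibitem{Pla75} R.~L.~Plackett. The analysis of permutations.
\emph{Applied Statistics} 24(2):193--202, 1975.

\bibitem{Sch93} B.~Schoenmakers. A systematic analysis of splaying.
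\emph{Inf.\ Process.\ Lett.} 45(1):41--50, 1993.

\bibitem{Schrijver} A.~Schrijver. \emph{Theory of Linear and Integer Programming}.
Wiley, 1986.

\bibitem{SA96} R.~Seidel and C.~R.~Aragon. Randomized search trees.
\emph{Algorithmica} 16:464--497, 1996.

\bibitem{ST85} D.~D.~Sleator and R.~E.~Tarjan. Self-adjusting binary search trees.
\emph{J.~ACM} 32(3):652--686, 1985.

\bibitem{ST86} D.~D.~Sleator and R.~E.~Tarjan. Self-adjusting heaps.
\emph{SIAM J.~Comput.} 15(1):52--69, 1986.

\bibitem{WMSZ26} A.~Walch, G.~Moser, B.~Schoenmakers and F.~Zuleger.
Automated amortised analysis of skew heaps and leftist heaps.
arXiv:2605.12091, 2026.
\end{thebibliography}

\end{document}
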